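\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\be}{\mathbf e}
\newcommand{\ep}{\varepsilon}
\newcommand{\sx}{\mathsf x}
\newcommand{\st}{\mathsf t}
\newcommand{\sz}{\mathsf z}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Complexity of the Lipschitz classification]{The complexity of the Lipschitz classification of fractal cubes and self-affine sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact algorithmic complexity of the Lipschitz classification of fractal cubes in $\R^d$, $d\ge3$: it is $\Sigma^0_2$-complete. The same holds for their quasisymmetric classification, and for the Lipschitz classification of strongly separated self-affine Sierpi\'nski sponges in $\R^d$, $d\ge4$. Consequently, no effective list of invariants obtained as limits of computable sequences classifies these sets, and no system of finite certificates recognizes all equivalent pairs. The obstruction is purely metric: the pairs we construct are always related by a homeomorphism that preserves the box-counting measure and is bi-H\"older with every exponent less than one. The proof realizes a self-similar group as the monodromy of a fractal cube.
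\end{abstract}
\maketitle

\section{\textbf{Introduction}}

Let $2\le n_1\le\dots\le n_d$ be integers and let $D\subset\prod_{i=1}^d\{0,\dots,n_i-1\}$ have at least two elements. The attractor of the maps
$$x\mapsto \operatorname{diag}(n_1^{-1},\dots,n_d^{-1})(x+u),\qquad u\in D,$$
is a \emph{self-affine Sierpi\'nski sponge}. It is a \emph{fractal cube} of base $n$ if all $n_i$ equal $n$, and a \emph{Bedford--McMullen carpet} if $d=2$ and $n_1<n_2$. It is \emph{strongly separated} if its $\#D$ images are disjoint. Two sets are \emph{Lipschitz equivalent} if there is a bi-Lipschitz bijection between them. The problem of classifying fractals up to this relation goes back to Falconer and Marsh \cite{FM}. For totally disconnected fractal cubes the answer is simple.

\begin{prop}[\cite{XX}]
Two totally disconnected fractal cubes of the same base are Lipschitz equivalent if and only if they have the same number of digits.
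\end{prop}

Beyond this case the problem has been approached from two sides. One approach looks for invariants. Rao, Yang and Zhang \cite{RYZ} and Banaji and Kolossv\'ary \cite{BK} found that the multifractal spectrum of the uniform Bernoulli measure is a Lipschitz invariant of Bedford--McMullen carpets. Huang, Rao, Wen and Xu \cite{HRWX} explained this by introducing box-counting measures. These include Ahlfors regular measures on compact doubling spaces and uniform Bernoulli measures on Sierpi\'nski sponges.

\begin{prop}[\cite{HRWX}]
A bi-Lipschitz bijection between compact doubling spaces carries a box-counting measure of the first space to a measure comparable with any box-counting measure of the second.
\end{prop}

The other approach constructs maps from finite data. Xi \cite{Xi} showed that Lipschitz equivalence of strongly separated self-similar sets is always witnessed by a finite graph-directed structure. Rao and Zhu \cite{RZ} used finite automata to build bi-Lipschitz maps between fractal squares that are not totally disconnected.

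It is natural to ask whether either approach can be completed. We show that neither can, by locating the classification problem exactly in the arithmetical hierarchy. Notice that a pair of sponges is described by finitely many integers.

\begin{defi}
A set $\mathcal A$ of finite objects is $\Sigma^0_2$ if membership has the form $\exists L\,\forall k\,P(\cdot,L,k)$ with $P$ decidable. It is $\Pi^0_2$ if its complement is $\Sigma^0_2$. It is \emph{$\Sigma^0_2$-complete} if it is $\Sigma^0_2$ and every $\Sigma^0_2$ set is the preimage of $\mathcal A$ under a computable map.
\end{defi}

A $\Sigma^0_2$-complete set is not $\Pi^0_2$. In particular, neither it nor its complement is recursively enumerable. If $W_e$ denotes the $e$-th recursively enumerable set, then $\mathrm{Fin}=\{e;~W_e\text{ is finite}\}$ is $\Sigma^0_2$-complete. See \cite[Chapter IV]{So} for these facts.

Recall that a homeomorphism $f$ is \emph{quasisymmetric} if, for some homeomorphism $\eta$ of $[0,\infty)$, the inequality $|x-x'|\le t|x-x''|$ implies $|f(x)-f(x')|\le\eta(t)|f(x)-f(x'')|$. Bi-Lipschitz maps are quasisymmetric, and so are inverses of quasisymmetric maps.

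\begin{thm}\label{thm:cube}
Let $d\ge3$. Lipschitz equivalence of fractal cubes in $\R^d$ is $\Sigma^0_2$-complete, and so is quasisymmetric equivalence.
\end{thm}

\begin{thm}\label{thm:sponge}
Let $d\ge4$. Lipschitz equivalence of strongly separated self-affine Sierpi\'nski sponges in $\R^d$ is $\Sigma^0_2$-complete.
\end{thm}

The sets in Theorem \ref{thm:sponge} are Cantor sets, of generalized Lalley--Gatzouras type in the terminology of \cite{HRWX}.

\begin{cor}\label{cor:main}
The following statements hold for fractal cubes in $\R^3$, and also for strongly separated sponges in $\R^4$.

$(i)$ Let $I_1,I_2,\dots$ be Lipschitz invariants of the form $I_j(X)=\lim_{k}I_{j,k}(X)$, where the rational number $I_{j,k}(X)$ is computable from $j$, $k$ and the data of $X$. Then there are $X$ and $Y$ that are not Lipschitz equivalent although $I_j(X)=I_j(Y)$ for all $j$.

$(ii)$ Every recursively enumerable sufficient condition for Lipschitz equivalence fails for some equivalent pair.
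\end{cor}

\begin{proof}
The equality of all $I_j$ says that for all $j$ and $l$ there is $k\ge l$ with $|I_{j,k}(X)-I_{j,k}(Y)|<1/l$. This is a $\Pi^0_2$ condition, and so is any recursively enumerable condition. Lipschitz equivalence is not $\Pi^0_2$.
\end{proof}

No rate of convergence is assumed in $(i)$, so the invariants need not be computable numbers. Mere undecidability of Lipschitz equivalence would imply neither $(i)$ nor $(ii)$. A concrete case of $(ii)$ is Corollary \ref{cor:auto}: some Lipschitz equivalent fractal cubes admit no bi-Lipschitz map given by a finite automaton.

The lower bounds in both theorems come from one construction.

\begin{thm}\label{thm:reduction}
From $e$ one can compute fractal cubes $K_0,K_1\subset\R^3$ and strongly separated sponges $\Lambda_0,\Lambda_1\subset\R^4$ with the following properties.

$(i)$ There are homeomorphisms $K_0\to K_1$ and $\Lambda_0\to\Lambda_1$ that preserve the uniform Bernoulli measures and, together with their inverses, are H\"older continuous with every exponent less than $1$.

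$(ii)$ If $W_e$ is finite, these homeomorphisms are bi-Lipschitz.

$(iii)$ If $W_e$ is infinite, then $K_0$ and $K_1$ are not quasisymmetrically equivalent, and $\Lambda_0$ and $\Lambda_1$ are not Lipschitz equivalent.
\end{thm}

Thus the difficulty remains among sets with the same topology, the same Hausdorff dimension and corresponding box-counting measures.

\begin{remark}
Here is the idea. Each $K_\ep$ contains a Cantor set of strands running around a loop. One turn permutes the strands by an automorphism $g_\ep$ of a tree, and the geometry is arranged to retain no other information about the loop. Some strands close up after one turn and the others after two. The same strands need two turns in $K_0$ and in $K_1$, but in $K_1$ their two halves may separate at a finer scale. The delay is controlled by a program that enumerates $W_e$, and the two sets are Lipschitz equivalent exactly when the delay is bounded.
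\end{remark}

\begin{remark}
Undecidable questions about iterated function systems were studied by Dube \cite{Du} and by Jolivet and Kari \cite{JK}. The latter proved that empty interior is undecidable for planar graph-directed self-affine sets. Rosendal \cite{Ro} determined the Borel complexity of Lipschitz equivalence of arbitrary compact metric spaces.

The simulation of counter machines by commutators in a self-similar group is due to Bartholdi and Mitrofanov \cite{BM}. Section \ref{sec:group} uses a variant of it, with counters coded by one integer as in Conway \cite{Co}, and a wreath product argument in the style of \cite{NN}. For self-similar groups as monodromy groups, see Nekrashevych \cite{Ne}.
\end{remark}

Our sets are disconnected, and our strands cannot be drawn in the plane. Some basic topological questions about fractal squares are in fact decidable \cite{LLR}. This leaves the following question.

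\medskip
\noindent\textbf{Open problem 1.} Is Lipschitz equivalence decidable for fractal squares, or for Bedford--McMullen carpets? Does Theorem \ref{thm:cube} hold for connected fractal cubes?
\medskip

Section \ref{sec:group} constructs the automorphisms $g_0$ and $g_1$, and Section \ref{sec:cube} builds fractal cubes from them. Theorem \ref{thm:reduction} is proved for cubes in Section \ref{sec:proof-cube} and for sponges in Section \ref{sec:proof-sponge}. Theorems \ref{thm:cube} and \ref{thm:sponge} follow in Section \ref{sec:final}. We use the maximum norm throughout.

\section{\textbf{A self-similar group that runs a program}}\label{sec:group}

Let $C$ be a finite alphabet. Automorphisms of the rooted tree $C^*$ act on the right, on finite and on infinite words. The \emph{section} $g|_c$ of $g$ at a letter $c$ is defined by $(cv)\cdot g=(c\cdot g)(v\cdot g|_c)$. Thus $(gh)|_c=g|_c\,h|_{c\cdot g}$. We call $g$ \emph{rooted} if all its sections are trivial.

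A finite list of automorphisms can be defined by giving their permutations of $C$, and their sections as words in the list. These data determine the action on $C^j$ by induction on $j$.

\subsection{\textbf{The program}}
Counter machines can simulate any algorithm \cite{Mi}. So from $e$ we can compute a deterministic counter machine that starts in a state $s_0$ with zero counters, runs forever, and adds $1$ to its first counter once for each element of $W_e$. It never decreases that counter. Let $\kappa(t)$ be the value of the first counter after $t$ steps. By letting the machine idle between increments, we arrange that $\kappa(t)=o(t)$. The function
$$b(t)=\kappa(t)+1$$
is nondecreasing, and it is bounded if and only if $W_e$ is finite.

Attach distinct primes $p_1,p_2,\dots$ to the counters and let $m$ be their product. Counter values $c_i$ are recorded by an integer $N=\pm\prod p_i^{c_i}$. An \emph{instruction} is a quadruple $\tau=(s,R,\lambda,s')$ with $R\subset\{0,\dots,m-1\}$. It applies to the configuration $(s,N)$ if $(N\bmod m)\in R$, and it leads to $(s',\lambda N)$. There are three kinds:
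\begin{itemize}
\item an increment has $\lambda=p_i$ and no restriction on $N$;
\item a decrement has $\lambda=1/p_i$ and requires $p_i\mid N$;
\item a jump has $\lambda=1$ and either requires $p_i\nmid N$ or has no restriction.
\end{itemize}
In each case $m\lambda\in\Z$, and $r\lambda\in\Z$ for $r\in R$. With every instruction we include its \emph{twin}, in which $\lambda$ is replaced by $-\lambda$. The sign of $N$ does not affect which instructions apply.

Let $\mathcal I_0$ be the set of instructions of our machine. Add a new state $s_*$. Let $\mathcal I_1$ consist of $\mathcal I_0$, an unrestricted jump from each old state to $s_*$, called an \emph{exit}, and a decrement of the first counter from $s_*$ to $s_*$, all with their twins. Let $S$ be the set of all states, and put
$$C=\mathcal I_1\times\{0,\dots,m-1\}\times\{0,1,2,3\}.$$
For a letter $(\tau,r,y)$ we call $(\tau,r)$ its \emph{control}, and we compute with $y$ modulo $4$.

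For $\ep\in\{0,1\}$, a word over $C$ is \emph{$\ep$-good} if all its letters have $r=0$ and its instructions belong to $\mathcal I_\ep$ and can be applied in order, starting from $(s_0,1)$. This depends only on the controls. Since the machine runs forever, every finite $0$-good word extends to an infinite one.

Let $J_\ep(v)$ be the length of the shortest prefix of $v$ that is not $\ep$-good, or $\infty$ if there is none. After an exit at step $t+1$, at most $\kappa(t)$ further instructions can be applied. Hence $J_0(v)\le J_1(v)$, and for infinite $v$,
\begin{equation}\label{eq:delay}
J_1(v)\le J_0(v)+b(J_0(v))\quad\text{ whenever } J_0(v)<\infty .
\end{equation}

\subsection{\textbf{The group}}
Define automorphisms $\sx,\st,\sz$ and $\sigma_{s,\ep}$ $(s\in S,\ \ep\in\{0,1\})$ by their effect on a letter $(\tau,r,y)$, where $\tau=(s_1,R,\lambda,s_2)$.
\begin{itemize}
\item $\sx$ replaces $r$ by $r+1$ modulo $m$. Its section is $\sx^{m\lambda}$ if $r=m-1$, and trivial otherwise.
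\item If $r=0$, then $\st$ replaces $y$ by $-y$ and has section $\st$. Otherwise it fixes the letter and has trivial section.
\item If $\tau\in\mathcal I_\ep$, $s_1=s$ and $r\in R$, then $\sigma_{s,\ep}$ replaces $y$ by $1-y$ and has section $\sx^{r\lambda}\sigma_{s_2,\ep}\sx^{-r\lambda}$. Otherwise it fixes the letter and has trivial section.
\item $\sz$ replaces $y$ by $y+2$ and has section $\sz$.
\end{itemize}
No section depends on $y$. Induction on the length of words shows that $\st^2=\sz^2=\sigma_{s,\ep}^2=1$. Let $G$ be the group generated by these automorphisms, and set
$$g_\ep=[\sx\sigma_{s_0,\ep}\sx^{-1},\st]\,\sz .$$

\begin{lemma}\label{lem:g}
The automorphism $g_\ep$ adds $2$ to the coordinate $y$ of the $j$-th letter of $v$ for every $j\ge J_\ep(v)$, and changes nothing else. In particular $g_\ep^2=1$.
\end{lemma}

\begin{proof}
Put $h_{s,N}=\sx^N\sigma_{s,\ep}\sx^{-N}$. Both $h_{s,N}$ and $\st$ preserve the control $(\tau,r)$ of the first letter. If $r\neq0$, then $\st$ acts trivially on all words with this first control, and so does $[h_{s,N},\st]$.

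Let $r=0$. Then $\sx^N$ changes $r$ to $r'=N\bmod m$, with section $\sx^{m\lambda\lfloor N/m\rfloor}$. If $\tau\notin\mathcal I_\ep$, or if $\tau$ does not apply to $(s,N)$, then $h_{s,N}$ acts trivially on these words, and so does the commutator. Otherwise $h_{s,N}$ replaces $y$ by $1-y$, with section
$$\sx^{m\lambda\lfloor N/m\rfloor+r'\lambda}\,\sigma_{s_2,\ep}\,\sx^{-m\lambda\lfloor N/m\rfloor-r'\lambda}=h_{s_2,\lambda N}.$$
The commutator of $y\mapsto1-y$ and $y\mapsto-y$ is $y\mapsto y+2$. So in this case $[h_{s,N},\st]$ adds $2$ to $y$ and has section $[h_{s_2,\lambda N},\st]$.

By induction, $[h_{s_0,1},\st]$ adds $2$ exactly at the positions $j<J_\ep(v)$. Since $\sz$ adds $2$ at every position, the lemma follows.
\end{proof}

\subsection{\textbf{Three generators}}
We shall attach one automorphism to each axis of $\R^3$. Call a word in $a_1^{\pm1},a_2^{\pm1},a_3^{\pm1}$ \emph{balanced} if the exponents of each $a_i$ add up to zero.

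\begin{lemma}\label{lem:three}
One can compute automorphisms $a_1,a_2,a_3$ of $C^*$, an odd integer $q_0$ with $a_i^{q_0}=1$ for all $i$, and balanced words that represent $g_0$, $g_1$ and all the sections $a_i|_c$.
\end{lemma}

\begin{proof}
Denote the generators of $G$ by $\gamma_1,\dots,\gamma_k$, so that $k=2\#S+3$. Number the letters $1,\dots,M$. We have $M\ge16\#S\ge3k+2$. Each $\gamma_i$ has two properties.

(a) It permutes $C$ evenly, because it treats twins in the same way.

(b) The letters can be paired so that its sections at paired letters are mutually inverse. For $\sx$, pair twins. For the other generators, pair $y$ with $y+2$.

Let $a_2$ and $a_3$ be the rooted automorphisms given by the cycles $(1\,2\,3)$ and $(2\,3\cdots M)$. As $M$ is even, they have odd order and generate the alternating group $\mathrm{Alt}(C)$. Let $a_1$ permute each triple $(3i-2,3i-1,3i)$, $1\le i\le k$, cyclically, with sections $\gamma_i,\gamma_i^{-1},1$ at these three letters. Let it fix the other letters, with trivial sections. Then $a_1^3=1$, so $q_0=3(M-1)$ works.

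Let $H=\langle a_1,a_2,a_3\rangle$. The elements represented by balanced words form the commutator subgroup $H'$. All sections of the $a_i$ lie in $G$, so it suffices to show that $G\subset H'$.

For $\gamma\in G$, let $\langle\gamma\rangle_c$ be the automorphism that fixes all letters and whose only possibly nontrivial section is $\gamma$, at $c$. Multiplying $a_1$ by an even rooted permutation, we see that
$$a_0=\prod_{i=1}^k\langle\gamma_i\rangle_{3i-2}\langle\gamma_i^{-1}\rangle_{3i-1}\in H.$$
If $\rho$ is the rooted cycle $(3i-2,M-1,M)$, then
$$a_0\rho^{-1}a_0^{-1}\rho=\langle\gamma_i\rangle_{3i-2}\langle\gamma_i^{-1}\rangle_{M-1}.$$
Since $\mathrm{Alt}(C)$ is doubly transitive, $H'$ contains $\langle\gamma_i\rangle_c\langle\gamma_i^{-1}\rangle_{c'}$ for all $c\ne c'$.

The commutator of two such elements that share only the letter $c$ is $\langle[\gamma_i,\gamma_j]\rangle_c$. Conjugating by elements of the same kind, we get $\langle\gamma\rangle_c\in H'$ for all $\gamma\in[G,G]$. It follows that $\langle\gamma\rangle_c\langle\gamma^{-1}\rangle_{c'}\in H'$ for all $\gamma\in G$. Also $\mathrm{Alt}(C)\subset H'$, because this group is perfect. By (a) and (b), each $\gamma_i$ belongs to $H'$. Every step produces explicit words.
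\end{proof}

\section{\textbf{Fractal cubes with prescribed monodromy}}\label{sec:cube}

Our base $n$ will be odd, and we use centered coordinates. A digit is then a point $u\in\Z^3$ with $|u|\le(n-1)/2$, and the attractor lies in $[-1/2,1/2]^3$. A translation turns it into a fractal cube in the original sense. A coordinate equal to $\pm(n-1)/2$ is called \emph{extreme}.

Every subset of $\Z^3$ is regarded as a graph, two points being \emph{adjacent} if they differ by one of $\pm\be_1,\pm\be_2,\pm\be_3$. The \emph{value} of a path is the automorphism obtained by replacing each step $\pm\be_i$ by $a_i^{\pm1}$ and multiplying in order. A \emph{spider} is a tree formed by six paths of equal length, the \emph{legs}, which start at a common \emph{center}. Their other ends are the \emph{tips}.

\subsection{\textbf{The digit sets}}

\begin{prop}\label{prop:digits}
One can compute an odd integer $n$ and sets of digits $E,Z_0,Z_1$ with the following properties.

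$(a)$ The components of $E$ are spiders $T_c$, $c\in C$, all with the same leg length $\ell$. The center of $T_c$ is denoted by $o_c$, and its legs are indexed by the vectors $\pm\be_i$.

$(b)$ The tips are the only points of $E\cup Z_0\cup Z_1$ with an extreme coordinate. The tip of a leg $\pm\be_i$ has $i$-th coordinate $\pm(n-1)/2$, and its other coordinates are not extreme.

$(c)$ The tip of the leg $\be_i$ of $T_c$ is adjacent to the tip of the leg $-\be_i$ of $T_{c\cdot a_i}+n\be_i$. The resulting path from $o_c$ to $o_{c\cdot a_i}+n\be_i$ has value $a_i|_c$.

$(d)$ The graphs $Z_0$ and $Z_1$ are cycles of equal length, disjoint from $E$ and not adjacent to it. One turn around $Z_\ep$, from a base vertex, has value $g_\ep$.
\end{prop}

\begin{proof}
Let $w\ge1$ bound the lengths of the words in Lemma \ref{lem:three}, and let $q\ge2w+3$ be an odd multiple of $q_0$.

\emph{Step 1: a polygonal model.} Choose distinct points $\tilde o_c$ in the open cube $(-1/2,1/2)^3$. For each $i$, choose distinct points $P_{i,c}$ in the interior of the face $x_i=1/2$. Join $\tilde o_c$ to $P_{i,c}$, and $\tilde o_{c\cdot a_i}$ to $P_{i,c}-\be_i$, by simple polygonal arcs. Add one simple closed polygon. We require the following.
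\begin{itemize}
\item All sides are parallel to the axes. All coordinates of vertices, other than $\pm1/2$, have the form $2k/3^j$.
\item The curves are disjoint except at common centers, and they lie in the open cube except for the prescribed ends.
\item The closed polygon, and each arc ending at some $P_{i,c}$, contains a \emph{staircase}, that is, $3w+2$ consecutive sides with directions $\be_1,\be_2,\be_3,\be_1,\dots$.
\end{itemize}
To obtain these curves, first draw short initial and final sides and small staircases, and then link them one at a time. This is possible because finitely many segments do not disconnect a domain in $\R^3$, and the numbers $2k/3^j$ are dense. Such a configuration can therefore be found by a search.

\emph{Step 2: equal lengths.} Multiply by a large power $N$ of $3$ and remove the last half unit of each arc. The arcs become paths in $\Z^3$. Their lengths are $O(N)$, and all are congruent to $(N-1)/2$ modulo $2$.

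There is $\delta>0$, independent of $N$, such that each arc contains, outside its staircase, one side of a square of size $\delta N$. We may take these squares disjoint, inside the open cube, and meeting the curves nowhere else. By inserting rectangular teeth of width one in its square, we can lengthen an arc by any even number up to $\delta^2N^2/2$. For large $N$ this allows us to make all arcs equally long.

\emph{Step 3: the values.} Multiply by $q$ and put $n=qN$. Each edge becomes a \emph{run} of $q$ equal steps. Prolong each arc by $(q-1)/2$ steps, so that it reaches an extreme coordinate. We now have spiders with equal legs, and a cycle. The paths in $(c)$ and the cycle consist of runs of $q$ equal steps, so they have value $1$. Choose the base vertex of the cycle outside its staircase.

To give one of these paths the value of a balanced word $a_{i_1}^{\nu_1}\cdots a_{i_s}^{\nu_s}$, where $s\le w$ and $\nu_j=\pm1$, choose runs in the directions $\be_{i_1},\dots,\be_{i_s}$, in this order, on the inner sides of its staircase. Give the $j$-th of them $q+\nu_j$ steps. As the word is balanced, the length of the staircase is unchanged and its first and last sides do not move. Doing this with the words for $a_i|_c$ gives $E$. Doing it to the cycle, with the word for $g_\ep$, gives $Z_\ep$.

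No new adjacency appears. Indeed, each run stays within distance $w$ of its former position. Runs without a common endpoint were at distance at least $q$, so they remain at distance at least $3$. Two runs with a common endpoint are either both unmoved or both on a staircase. Along a staircase the sum of the coordinates increases by one at each step, so only consecutive points are adjacent. Finally $w<(q-1)/2$, so no moved point has an extreme coordinate.
\end{proof}

Put $D_\ep=E\cup Z_\ep$ and let $K_\ep$ be the attractor determined by $n$ and $D_\ep$. Note that $\#D_0=\#D_1$.

\subsection{\textbf{Cells and blocks}}
An \emph{address} $\omega\in D_\ep^\infty$ represents the point $\pi\omega=\sum_k\omega_kn^{-k}$ of $K_\ep$. A word $u\in D_\ep^k$ is identified with the point $\sum_iu_in^{k-i}\in\Z^3$ and called a \emph{cell} of level $k$. Its \emph{cube} is $n^{-k}(u+[-1/2,1/2]^3)$, its \emph{piece} is $n^{-k}(u+K_\ep)$, and its \emph{parent} is obtained by deleting the last letter.

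We write $\omega\approx_k\omega'$ if the prefixes of length $k$ are equal or adjacent. This implies $\omega\approx_{k-1}\omega'$.

Cut a finite or infinite word just before each letter from $Z_\ep$. This splits it into a \emph{root block}, which is a possibly empty word over $E$, followed by \emph{island blocks}. Each island block is one letter from $Z_\ep$ followed by letters from $E$. The \emph{depth} of a block is its number of letters from $E$.

\begin{lemma}\label{lem:cells}
$(i)$ If $\omega\approx_k\omega'$, then $|\pi\omega-\pi\omega'|\le2n^{-k}$. Otherwise $|\pi\omega-\pi\omega'|\ge n^{-k-1}$.

$(ii)$ Two cells of the same level are adjacent if and only if they are cut at the same places, all their blocks but the last agree, and their last blocks are adjacent.
\end{lemma}

\begin{proof}
$(i)$ The first assertion is clear, and so is the second if the cells differ by at least $2$ in some coordinate. In the remaining case they differ by $1$ in at least two coordinates. By Proposition \ref{prop:digits}$(b)$, the digit $\omega_{k+1}$ is not extreme in one of these two. In that coordinate $\pi\omega$ is at distance at least $n^{-k-1}$ from the other cube.

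$(ii)$ The first letters at which two adjacent cells differ are adjacent digits. So they lie both in $E$ or both in $Z_\ep$. All later letters have an extreme coordinate and therefore lie in $E$. The converse is clear.
\end{proof}

For $F\subset\Z^3$ put $\Phi(F)=nF+E$. The island blocks of depth $j$ form the graph $\Phi^j(Z_\ep)$, and the root blocks of depth $j$ form the graph $\Phi^j(\{0\})$. We describe these as coverings of abstract graphs that do not depend on $\ep$.

Let $B_0$ be an oriented cycle with the same length as $Z_\ep$, and fix a vertex $\beta_0$ and an edge $\xi_0$ of it. To obtain $B_{j+1}$, replace each vertex of $B_j$ by a spider of leg length $\ell$. Assign distinct legs of this spider to the edges at the vertex. For each edge of $B_j$, join the tips of the two legs assigned to it. The \emph{parent} map $B_{j+1}\to B_j$ collapses the spiders.

Each $B_j$ is connected and has exactly one cycle. Exactly one edge of $B_{j+1}$ lies over each edge of $B_j$. Let $\xi_{j+1}$ be the edge over $\xi_j$. We call $\xi_j$ the \emph{cut edge}; removing it leaves a tree.

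\begin{lemma}\label{lem:coordinates}
There are bijections $\Phi^j(Z_\ep)\to B_j\times C^j$, $j\ge0$, with the following properties. The parent of $(\beta,vc)$ is $(\text{parent of }\beta,\ v)$. The points $(\beta,v)$ and $(\beta',v')$ are adjacent if and only if $\beta\beta'$ is an edge of $B_j$ and
$$v'=v\ \text{ if }\beta\beta'\ne\xi_j,\qquad v'=v\cdot g_\ep\ \text{ if }\beta\beta'=\xi_j .$$
The same holds for $\Phi^j(\{0\})$, with $B_0$ replaced by a single vertex and with no cut edge.
\end{lemma}

\begin{proof}
We first construct graph coverings $P_j:\Phi^j(Z_\ep)\to B_j$ that commute with the parent maps. Let $P_0$ be the orientation-preserving isomorphism that sends the base vertex to $\beta_0$.

Given $P_j$ and $u\in\Phi^j(Z_\ep)$, map each spider $nu+T_c$ isomorphically onto the spider that replaces $P_j(u)$. If $\mathbf f\in\{\pm\be_i\}$ and $u+\mathbf f\in\Phi^j(Z_\ep)$, send the leg $\mathbf f$ to the leg assigned to the edge $P_j(u)P_j(u+\mathbf f)$. Match the remaining legs arbitrarily. This is possible because all legs have length $\ell$. By Proposition \ref{prop:digits}$(b)$ and $(c)$, the tip of the leg $\mathbf f$ has a neighbor outside its spider exactly when $u+\mathbf f\in\Phi^j(Z_\ep)$. That neighbor is the tip of a leg $-\mathbf f$ over $u+\mathbf f$. Hence the resulting map $P_{j+1}$ is a covering.

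Let $\beta_{j+1}$ be the center of the spider that replaces $\beta_j$. The fiber over $\beta_j$ consists of the base vertex followed by the words $o_{c_1}\cdots o_{c_j}$. We identify it with $C^j$.

Consider a path from $u$ to $u'$ with value $h$, and follow it at the next level from center to center, starting at $nu+o_c$. By Proposition \ref{prop:digits}$(c)$ and the product rule for sections, the new path ends at $nu'+o_{c\cdot h}$ and has value $h|_c$. By induction on $j$, the lift of the cycle of $B_j$ that starts at $v\in C^j$ ends at $v\cdot g_\ep$.

The covering is trivial over the tree $B_j\setminus\xi_j$. Label each lift of this tree by its point over $\beta_j$. Together with $P_j$, these labels give the required bijections. The orientation of $\xi_j$ is irrelevant because $g_\ep^2=1$. The proof for $\Phi^j(\{0\})$ is the same.
\end{proof}

From now on we write blocks, finite or infinite, in the coordinates $(\beta,v)$ and call $v$ the \emph{label}. For an infinite block, $\beta$ is a sequence of vertices, each the parent of the next. Truncation to depth $j$ is denoted by $(\beta|j,v|j)$.

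\section{\textbf{Proof of Theorem \ref{thm:reduction} for fractal cubes}}\label{sec:proof-cube}

\subsection{\textbf{The homeomorphism}}
Define a map $\theta$ on finite and infinite words over $C$ as follows. Let $y_i\in\{0,1,2,3\}$ be the last coordinate of the $i$-th letter of $v$. If $J_1=J_1(v)$ is finite, replace
$$y_i\quad\text{by}\quad y_i+2\lfloor y_{J_1}/2\rfloor\qquad\text{for }J_0(v)\le i<J_1.$$
Otherwise put $\theta(v)=v$. The map $\theta$ preserves lengths and controls, and it is an involution.

Adding $2$ to $y_{J_1}$ changes the parity of $\lfloor y_{J_1}/2\rfloor$. So Lemma \ref{lem:g} and \eqref{eq:delay} give
\begin{equation}\label{eq:conj}
\theta(v\cdot g_0)=\theta(v)\cdot g_1\qquad\text{for }v\in C^\infty .
\end{equation}
Moreover,
\begin{equation}\label{eq:look}
v|(k+b(k))=v'|(k+b(k))\quad\Longrightarrow\quad\theta(v)|k=\theta(v')|k
\end{equation}
for words of length at least $k+b(k)$. Indeed, if $J_0(v)>k$, the first $k$ letters are not changed. If $J_0(v)\le k$, then $J_1(v)\le k+b(k)$ by \eqref{eq:delay}, so the changes are determined by the common prefix.

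Define $h:D_0^\infty\to D_1^\infty$ by keeping the root block and replacing each island block $(\beta,v)$ by the island block over $D_1$ with coordinates $(\beta,\theta(v))$. This is a bijection that preserves the places of the cuts.

\begin{lemma}\label{lem:h}
If $\omega\approx_{k+b(k)}\omega'$, then $h\omega\approx_kh\omega'$. If $\omega$ and $\omega'$ share their first $k+b(k)$ letters, then $h\omega$ and $h\omega'$ share their first $k$ letters. The same statements hold for $h^{-1}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cells}$(ii)$, the two prefixes of length $k+b(k)$ are cut at the same places and agree in all blocks but the last. These earlier blocks have equal images. So there is nothing to prove if the last block starts after position $k$. There is also nothing to prove if it is the root block.

Suppose it is an island block starting at position $i\le k$. Put $j=k-i$ and $j'=j+b(k)\ge j+b(j)$. The last blocks $(\beta,v)$ and $(\beta',v')$ of the two prefixes have depth $j'$ and are equal or adjacent. By \eqref{eq:look}, the corresponding blocks of $h\omega$ and $h\omega'$, truncated to depth $j$, are
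$$(\beta|j,\theta(v)|j)\quad\text{and}\quad(\beta'|j,\theta(v')|j).$$
If the blocks are equal, so are these truncations. If $\beta\beta'$ is an edge other than $\xi_{j'}$, then $v=v'$, and $\beta|j$ and $\beta'|j$ are equal or joined by an edge other than $\xi_j$. So the truncations are equal or adjacent.

If $\beta\beta'=\xi_{j'}$, then $v'=v\cdot g_0$, and $\beta|j$ and $\beta'|j$ are joined by $\xi_j$. Extending $v$ to an infinite word and using \eqref{eq:conj} and \eqref{eq:look}, we obtain $\theta(v')|j=(\theta(v)|j)\cdot g_1$. So the truncations are adjacent.

The proof for $h^{-1}$ is symmetric, because $\theta$ is an involution.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:reduction}$(i)$ and $(ii)$ for $K_0,K_1$}]
By Lemmas \ref{lem:cells}$(i)$ and \ref{lem:h}, the formula $f(\pi\omega)=\pi h\omega$ defines a bijection $f:K_0\to K_1$ such that
$$|x-x'|<n^{-k-b(k)-1}\quad\Longrightarrow\quad|f(x)-f(x')|\le2n^{-k}.$$
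The same estimate holds for $f^{-1}$. Since $b(k)=o(k)$, both maps are H\"older continuous with every exponent less than $1$. If $W_e$ is finite, then $b$ is bounded and both maps are Lipschitz.

For the uniform Bernoulli measure, almost every address has infinitely many blocks. The blocks are independent, and the probability of a given block depends only on its kind and length. As $h$ acts on blocks by bijections that preserve kind and length, it preserves the measure.
\end{proof}

\subsection{\textbf{The obstruction}}
Let $p$ be a finite word over $D_\ep$ and let $v\in C^\infty$. The \emph{island sheet} $\Gamma(p,v)$ is the set of points of $K_\ep$ having an address that consists of $p$ followed by an infinite island block with label $v$ or $v\cdot g_\ep$. It is \emph{twisted} if $v\cdot g_\ep\ne v$, that is, if $J_\ep(v)<\infty$.

A \emph{root sheet} is the set of points represented by the infinite root blocks with a given label. Root sheets count as untwisted, and for them we put $|p|=0$.

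\begin{lemma}\label{lem:sheets}
$(i)$ The components of $K_\ep$ with more than one point are the sheets. Their diameters lie between $n^{-|p|-2}$ and $n^{-|p|}$.

$(ii)$ Let $\omega\approx_k\omega'$ be two of the addresses that define a sheet. Then $\pi\omega$ and $\pi\omega'$ lie in a subcontinuum of $K_\ep$ of diameter at most $2n^{-k}$, unless the sheet is a twisted sheet $\Gamma(p,v)$ with $k>|p|$ and $v|(k-|p|-1)$ is $\ep$-good.

$(iii)$ Let $\Gamma(\emptyset,v)$ be twisted. For any $\beta$, the points with addresses $(\beta,v)$ and $(\beta,v\cdot g_\ep)$ are at distance at most $n^{-J_\ep(v)}$. Every subcontinuum of $K_\ep$ that contains both has diameter at least $n^{-2}$.
\end{lemma}

\begin{proof}
We use two observations. First, suppose that a connected set of cells is given at each sufficiently large level, and that parents of given cells are given. Then the unions of their cubes decrease to a subcontinuum of $K_\ep$. It consists of the points with an address running through the given cells. Second, by Lemma \ref{lem:cells}$(i)$, the cells of a fixed level whose pieces meet a connected subset of $K_\ep$ form a connected graph.

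$(i)$ Consider the component of a prefix of $\omega$ in the graph of all cells of its level. By Lemma \ref{lem:cells}$(ii)$, its cells share all blocks but the last. So if $\omega$ has infinitely many blocks, the component of $\pi\omega$ in $K_\ep$ is a point.

Otherwise, by Lemma \ref{lem:coordinates}, these graph components eventually consist exactly of the prefixes of the addresses that define the sheet of $\omega$. The two observations show that this sheet is a component of $K_\ep$. It lies in one cube of level $|p|$, and it meets the pieces of two distinct nonadjacent cells of level $|p|+1$. This gives the bounds on its diameter.

$(ii)$ We treat island sheets; root sheets are handled in the same way, without a cut edge. If $k\le|p|$, the sheet itself is small enough. Let $j=k-|p|-1\ge0$, and let $(\beta,v)$ and $(\beta',v')$ be the last blocks, so that $v'\in\{v,v\cdot g_\ep\}$. Put $v''=v\cdot g_\ep$ if $\beta|j$ and $\beta'|j$ are joined by $\xi_j$, and $v''=v$ otherwise. Then $v''|j=v'|j$.

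Suppose $v''=v'$. At every greater depth, the cells over $\beta|j$ labeled by $v$ and the cells over $\beta'|j$ labeled by $v'$ together form a connected graph. The first observation gives the required continuum.

If $v''\ne v'$, then $v$ and $v\cdot g_\ep$ are distinct but share their first $j$ letters. By Lemma \ref{lem:g}, this means $j<J_\ep(v)<\infty$.

$(iii)$ The two addresses share their first $J_\ep(v)$ letters. At a depth $j\ge J_\ep(v)$, a path joining their prefixes projects to a closed walk in $B_j$ that crosses $\xi_j$ an odd number of times. Such a walk passes over every vertex of $B_0$. By the second observation, a continuum containing both points meets the piece of every digit in $Z_\ep$. Now apply Lemma \ref{lem:cells}$(i)$.
\end{proof}

Fix an infinite $0$-good word $v^*$ and put $\Gamma^*=\Gamma(\emptyset,v^*)\subset K_1$. The next proposition proves Theorem \ref{thm:reduction}$(iii)$ for $K_0$ and $K_1$. Its local form will be needed for sponges.

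\begin{prop}\label{prop:obstruction}
Suppose that $W_e$ is infinite. Then there is no quasisymmetric homeomorphism from a clopen set $U\subset K_1$ containing $\Gamma^*$ onto a clopen set $V\subset K_0$.
\end{prop}

\begin{proof}
Suppose that $f:U\to V$ is one, and let $\eta$ be the distortion function of $f^{-1}$. Both maps are uniformly continuous, and they send components to components.

Let $v_t\in C^\infty$ follow $v^*$ for $t$ letters, then take an exit and $\kappa(t)$ decrements, all with $r=0$, and then continue arbitrarily. Thus $J_1(v_t)=t+\kappa(t)+2$, and $\kappa(t)\to\infty$. For large $t$ the sheet $\Gamma(\emptyset,v_t)$ is close to $\Gamma^*$ and so lies in $U$. By Lemma \ref{lem:sheets}$(iii)$ it contains points $x_t,x_t'$ with
$$0<|x_t-x_t'|\le n^{-t-\kappa(t)-2}$$
that lie in no subcontinuum of diameter less than $n^{-2}$.

Consequently $|f(x_t)-f(x_t')|\to0$, and there is $\delta>0$ such that every subcontinuum of $K_0$ containing $f(x_t)$ and $f(x_t')$ has diameter at least $\delta$. These two points lie in one sheet. Take addresses $\omega,\omega'$ for them among those defining the sheet, and let $k=k(t)$ be maximal with $\omega\approx_k\omega'$. Then
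$$n^{-k-2}\le|f(x_t)-f(x_t')|,$$
so $k\to\infty$. By Lemma \ref{lem:sheets}, for large $t$ this sheet is an island sheet $\Gamma(p,v)$ with $|p|$ bounded independently of $t$, and $v|(k-|p|-1)$ is $0$-good.

Extend this prefix to an infinite $0$-good word $v^\sharp$. The sheet $\Gamma_t=\Gamma(p,v^\sharp)$ of $K_0$ is untwisted. It contains a point $z_t$ in the same cube of level $k$ as $f(x_t)$. Hence
$$|f(x_t)-z_t|\le n^2|f(x_t)-f(x_t')|.$$
For large $t$ we therefore have $\Gamma_t\subset V$ and
$$|x_t-f^{-1}(z_t)|\le\eta(n^2)\,n^{-t-\kappa(t)-2}<n^{-t-3}.$$

The set $f^{-1}(\Gamma_t)$ is a sheet of $K_1$ whose diameter is bounded below independently of $t$. So the word that precedes its last block has bounded length. By the last estimate, the addresses of $x_t$ and $f^{-1}(z_t)$ are related by $\approx_{t+2}$. Lemmas \ref{lem:cells}$(ii)$ and \ref{lem:coordinates} now show that, for large $t$,
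$$f^{-1}(\Gamma_t)=\Gamma(\emptyset,v'),$$
where $v'$ and $v_t$ have the same first $t+1$ controls. In particular $v'$ takes the exit, and so $t+1<J_1(v')<\infty$.

By Lemma \ref{lem:sheets}$(iii)$, the sheet $f^{-1}(\Gamma_t)$ contains two points at distance at most $n^{-t}$ that lie in no subcontinuum of diameter less than $n^{-2}$. Their images lie in the untwisted sheet $\Gamma_t$, at a distance tending to $0$. By Lemmas \ref{lem:cells}$(i)$ and \ref{lem:sheets}$(ii)$, the images lie in continua whose diameters tend to $0$. Applying $f^{-1}$ to these continua gives a contradiction.
\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:reduction} for self-affine sponges}}\label{sec:proof-sponge}

Put $n'=2n^3$ and choose bijections $\iota_\ep:D_\ep\to\{0,\dots,\#D_\ep-1\}$. Let $\Lambda_\ep\subset\R^3\times\R$ be the attractor of the maps
$$(x,x_4)\mapsto\left(\frac{x+u}{n},\ \frac{x_4+2\iota_\ep(u)}{n'}\right),\qquad u\in D_\ep .$$
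Up to translation this is a Sierpi\'nski sponge, and the last coordinate makes it strongly separated. The point with address $\omega$ projects to $\pi\omega\in K_\ep$. If the longest common prefix of two addresses has length $j$, their last coordinates differ by an amount between $(n')^{-j-1}$ and $(n')^{-j}$.

The distance in $\Lambda_\ep$ is thus comparable to $\max\{|\pi\omega-\pi\omega'|,(n')^{-j}\}$. Lemma \ref{lem:h} controls both terms. So $h$ induces a homeomorphism $\Lambda_0\to\Lambda_1$ with the properties stated in Theorem \ref{thm:reduction}$(i)$ and $(ii)$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:reduction}$(iii)$ for $\Lambda_0,\Lambda_1$}]
Suppose that $W_e$ is infinite and that $F:\Lambda_1\to\Lambda_0$ is a bijection with bi-Lipschitz constant $L$. We blow up $F$ to contradict Proposition \ref{prop:obstruction}.

For each $i$ choose a word of length $i$ over $D_1$. Let $U_i\subset\Lambda_1$ consist of the points whose addresses begin with this word followed by a letter of $Z_1$. Then $\diam U_i\le n^{-i}$. By Lemma \ref{lem:cells}, the distance from $U_i$ to the rest of $\Lambda_1$ is at least $n^{-i-2}$. So $F(U_i)$ has diameter at most $Ln^{-i}$, and its distance to the rest of $\Lambda_0$ is at least $L^{-1}n^{-i-2}$.

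Fix $c$ with $2n^{-c}<L^{-1}n^{-2}$ and put $k=i+c$. Then $F(U_i)$ is a union of cylinders of level $k$. Let $A_i\subset\Z^3$ be the set of their cells. The diameter of $A_i$ is bounded, so $\#A_i\le M$ with $M$ independent of $i$. Moreover, suppose that $u\in A_i$ and that a neighbor $u'$ of $u$ shares at least $k/2$ initial letters with it. Since $n'\ge n^2$, the two cylinders are within $2n^{-k}$ of each other, and so $u'\in A_i$.

Fix $c'$ with $(6\ell+1)^{c'}>M$, and take $i$ so large that $k-c'\ge k/2$. By Lemma \ref{lem:coordinates}, every component of $\Phi^{c'}(\{0\})$ has $(6\ell+1)^{c'}$ vertices. Hence the last $c'$ letters of a cell in $A_i$ cannot all lie in $E$. By Lemma \ref{lem:cells}$(ii)$, each cell in $A_i$ shares its first $k-c'$ letters with all its neighbors. Therefore $A_i$ is a union of components of the graph $D_0^k$, and $n^{-k}(A_i+K_0)$ is clopen in $K_0$.

Take two points of $F(U_i)$. If their addresses share $k-c'$ initial letters, their last coordinates differ by $o(n^{-i})$. Otherwise their cells are distinct and nonadjacent. Then their projections to $\R^3$ are at least $n^{-k-1}$ apart, while the points are at most $Ln^{-i}$ apart. So on $F(U_i)$ the projection preserves distances up to a fixed factor and an additive error $o(n^{-i})$. The same is clearly true on $U_i$.

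Pass to a subsequence along which all $A_i$ are translates of one set $A$. Project the graph of $F|_{U_i}$ to $\R^3\times\R^3$, multiply by $n^i$, and translate. We obtain compact relations between
$$U=n^{-1}(Z_1+K_1)\quad\text{and}\quad n^{-c}(A+K_0).$$
They project onto both sets and satisfy fixed bi-Lipschitz inequalities up to errors tending to $0$. A Hausdorff limit of these relations is the graph of a bi-Lipschitz bijection. The set $U$ is clopen in $K_1$ and contains $\Gamma^*$, and the target is similar to a clopen subset of $K_0$. This contradicts Proposition \ref{prop:obstruction}.
\end{proof}

\section{\textbf{Proofs of Theorem \ref{thm:cube} and Theorem \ref{thm:sponge}}}\label{sec:final}

\begin{lemma}\label{lem:upper}
Lipschitz equivalence of Sierpi\'nski sponges in $\R^d$ is $\Sigma^0_2$, and so is quasisymmetric equivalence of fractal cubes in $\R^d$.
\end{lemma}

\begin{proof}
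For an integer $L\ge1$ we define a condition $\mathcal C_L$ on triples $(x_i,y_i)_{i=1}^3$ of points of $[0,1]^d\times[0,1]^d$. In the Lipschitz case it is
$$L^{-1}|x_1-x_2|\le|y_1-y_2|\le L|x_1-x_2|.$$
In the quasisymmetric case it requires
$$|y_1-y_2|^L\le L|x_1-x_2|,\qquad|x_1-x_2|^L\le L|y_1-y_2|,$$
and also, when $x_1\ne x_3$,
$$|y_1-y_2|\le L\max\{t^L,t^{1/L}\}\,|y_1-y_3|,\qquad\text{where } t=\frac{|x_1-x_2|}{|x_1-x_3|}.$$
In both cases $\mathcal C_L$ is closed and semialgebraic over $\mathbb Q$.

Fractal cubes are uniformly perfect. A quasisymmetric map of a bounded uniformly perfect space is H\"older continuous and has a distortion function of the form $C\max\{t^\alpha,t^{1/\alpha}\}$ \cite[Theorem 11.3 and Corollary 11.5]{He}. So in both cases, $X$ and $Y$ are equivalent if and only if, for some $L$, there is a compact set $R\subset X\times Y$ that projects onto $X$ and $Y$ and all of whose triples satisfy $\mathcal C_L$.

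We can compute finite rational sets $X_k$ and $Y_k$ within Hausdorff distance $2^{-k}$ of $X$ and $Y$. Let $P(L,k)$ state that some $R_k\subset X_k\times Y_k$ projects onto both factors and has each of its triples within $2^{-k}$ of a triple satisfying $\mathcal C_L$. This is decidable, because the first-order theory of the real field is decidable \cite{Ta}.

If $R$ exists, then $P(L,k)$ holds for every $k$: take the points of $X_k\times Y_k$ within $2^{-k}$ of $R$. Conversely, if $P(L,k)$ holds for every $k$, a Hausdorff limit of the sets $R_k$ serves as $R$. Hence equivalence is expressed by $\exists L\,\forall k\,P(L,k)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thm:cube} and \ref{thm:sponge}}]
The three relations are $\Sigma^0_2$ by Lemma \ref{lem:upper}. Theorem \ref{thm:reduction} reduces $\mathrm{Fin}$ to each of them, in dimension $3$ for cubes and in dimension $4$ for sponges. For larger $d$, append zero coordinates to all digits.
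\end{proof}

We end with the consequence for automata announced in the introduction. Call a map $f$ between fractal cubes of the same base \emph{automatic} if the set of pairs of addresses $(\omega,\bar\omega)$ with $f(\pi\omega)=\pi\bar\omega$ is recognized by a B\"uchi automaton that reads both addresses simultaneously.

\begin{cor}\label{cor:auto}
There are two Lipschitz equivalent fractal cubes in $\R^3$, with the same base and the same number of digits, between which no bi-Lipschitz bijection is automatic.
\end{cor}

\begin{proof}
Given $e$, an automaton recognizing a relation $R\subset D_0^\infty\times D_1^\infty$, and an integer $c$, consider the following statement. The relation $R$ projects onto both factors, and for all $(\omega,\bar\omega),(\omega',\bar\omega')\in R$ and all $k$,
$$\omega\approx_{k+c}\omega'\Longrightarrow\bar\omega\approx_k\bar\omega',\qquad
\bar\omega\approx_{k+c}\bar\omega'\Longrightarrow\omega\approx_k\omega'.$$
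Adjacency of cells is recognized by a finite automaton. So this statement can be written in the monadic second-order theory of $(\mathbb N,<)$, which is decidable \cite{Bu}.

By Lemma \ref{lem:cells}$(i)$, the statement implies that $K_0$ and $K_1$ are Lipschitz equivalent, and every automatic bi-Lipschitz bijection satisfies it for some $c$. If such a bijection existed for every $e\in\mathrm{Fin}$, a search through all automata and all $c$ would enumerate $\mathrm{Fin}$. This is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} A. Banaji and I. Kolossv\'ary, \emph{Intermediate dimensions of Bedford--McMullen carpets with applications to Lipschitz equivalence}, Adv. Math. \textbf{449} (2024), 109735.

\bibitem{BM} L. Bartholdi and I. Mitrofanov, \emph{The word and order problems for self-similar and automata groups}, Groups Geom. Dyn. \textbf{14} (2020), 705--728.

\bibitem{Bu} J. R. B\"uchi, \emph{On a decision method in restricted second order arithmetic}, in: Logic, Methodology and Philosophy of Science, Stanford Univ. Press, 1962, 1--11.

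\bibitem{Co} J. H. Conway, \emph{Unpredictable iterations}, in: Proceedings of the Number Theory Conference, Univ. Colorado, Boulder, 1972, 49--52.

\bibitem{Du} S. Dube, \emph{Undecidable problems in fractal geometry}, Complex Systems \textbf{7} (1993), 423--444.

\bibitem{FM} K. J. Falconer and D. T. Marsh, \emph{On the Lipschitz equivalence of Cantor sets}, Mathematika \textbf{39} (1992), 223--233.

\bibitem{He} J. Heinonen, \emph{Lectures on Analysis on Metric Spaces}, Springer, 2001.

\bibitem{HRWX} L.-Y. Huang, H. Rao, Z.-Y. Wen and Y.-L. Xu, \emph{Box-counting measure of metric spaces}, arXiv:2111.00752.

\bibitem{JK} T. Jolivet and J. Kari, \emph{Undecidable properties of self-affine sets and multi-tape automata}, arXiv:1401.0705.

\bibitem{LLR} K.-S. Lau, J. J. Luo and H. Rao, \emph{Topological structure of fractal squares}, Math. Proc. Cambridge Philos. Soc. \textbf{155} (2013), 73--86.

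\bibitem{Mi} M. L. Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem{Ne} V. Nekrashevych, \emph{Self-Similar Groups}, Amer. Math. Soc., 2005.

\bibitem{NN} B. H. Neumann and H. Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. \textbf{34} (1959), 465--479.

\bibitem{RYZ} H. Rao, Y.-M. Yang and Y. Zhang, \emph{Invariance of multifractal spectrum of uniform self-affine measures and its applications}, preprint.

\bibitem{RZ} H. Rao and Y. Zhu, \emph{Lipschitz equivalence of fractals and finite state automaton}, arXiv:1609.04271.

\bibitem{Ro} C. Rosendal, \emph{Cofinal families of Borel equivalence relations and quasiorders}, J. Symbolic Logic \textbf{70} (2005), 1325--1340.

\bibitem{So} R. I. Soare, \emph{Recursively Enumerable Sets and Degrees}, Springer, 1987.

\bibitem{Ta} A. Tarski, \emph{A Decision Method for Elementary Algebra and Geometry}, 2nd ed., Univ. of California Press, 1951.

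\bibitem{Xi} L.-F. Xi, \emph{Lipschitz equivalence of dust-like self-similar sets}, Math. Z. \textbf{266} (2010), 683--691.

\bibitem{XX} L.-F. Xi and Y. Xiong, \emph{Self-similar sets with initial cubic patterns}, C. R. Math. Acad. Sci. Paris \textbf{348} (2010), 15--20.

\end{thebibliography}

\end{document}
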